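\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\RR{\mathcal R}
\def\p{\partial}
\def\ep{\varepsilon}
\def\one{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Threshold Phenomena in Diffusive Kermack-McKendrick Models\\ with Loss of Immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the basic reproduction number $\RR_0$ is still a threshold when immunity can be
lost and the compartments of an epidemic model diffuse at different rates. The models have constant
coefficients, any number of compartments and any concave contact rate. We show that, for all
diffusion rates, traveling waves exist if and only if $\RR_0>1$. We also show that every outbreak
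dies out when $\RR_0<1$, provided that the susceptibles diffuse at most twice as fast as the other
hosts. The factor two is optimal. For every larger ratio we construct a mass-action model in a
homogeneous habitat which has $\RR_0<1$ and sustains a time-periodic epidemic. If the ratio is
large, $\RR_0$ can be arbitrarily small. The proofs use a positivity property of a renewal kernel,
the Schauder theorem and the fixed point index.
\end{abstract}

\section{Kermack-McKendrick models with many compartments}

The threshold theorem of Kermack and McKendrick \cite{KM} says that an infection cannot spread in a
well mixed population unless its basic reproduction number $\RR_0$ \cite{DHM} exceeds one. Disease
control relies on this statement, so it matters whether it survives when the hosts move.

For diffusive SIR models it does. Traveling waves were studied by K\"all\'en \cite{Ka} and by Hosono
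and Ilyas \cite{HI} for mass-action incidence, and by Wang, Wang and Wu \cite{WWW} for standard
incidence. H. Wang and X.-S. Wang \cite{WW} kept the recovered class in the population and considered
\begin{equation}\label{SIR}
\p_tS=d_1\p_{xx}S-\frac{\beta SI}{N},\quad
\p_tI=d_2\p_{xx}I+\frac{\beta SI}{N}-(\gamma+\delta)I,\quad
\p_tR=d_3\p_{xx}R+\gamma I,
\end{equation}
with $N=S+I+R$. They found waves when $\RR_0=\beta/(\gamma+\delta)>1$ and $d_3<2d_2$, proved that there
are none when $\RR_0\le1$, and proposed high dimensional epidemic models as the next goal. Large
classes of such models were later treated by Zhang \cite{Zh} and by Lam, Wang and Zhang \cite{LWZ}.
The usual argument below the threshold is that the transmission rate per infective never exceeds its
value at the disease-free equilibrium.

This bound fails when immunity is temporary and the classes diffuse at different rates. Hosts then
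become susceptible again away from the place where they were infected, and $S$ may exceed the
original population density. Waves and spreading in SIRS models have been studied in
\cite{AA,DL,DGIS}, and the theory of Wang and Zhao \cite{WZ} relates $\RR_0$ to the local stability of
the disease-free state. We know of no global threshold theorem for general models of this kind.
Persistence with $\RR_0<1$ is known to occur through a backward bifurcation of the kinetics
\cite{DHC} and through spatially varying coefficients \cite{CS}. Both effects are absent here.

We consider a susceptible class $S$ and $m$ further classes $u_1,\dots,u_m$, which may be latent,
infectious or immune:
\begin{align}
\p_tS&=d_0\Delta S-f+\sum_j\omega_ju_j,\label{S}\\
\p_tu_i&=d_i\Delta u_i+\pi_if+\sum_{j\ne i}\gamma_{ij}u_j-q_iu_i,\qquad i=1,\dots,m,\label{u}
\end{align}
where
$$f=\frac{C(N)}{N}\,S\Lambda,\qquad \Lambda=\sum_j\beta_ju_j,\qquad N=S+\sum_ju_j,\qquad
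q_i=\omega_i+\delta_i+\sum_{j\ne i}\gamma_{ji}.$$
Here $f$ is the incidence, and a new case enters class $i$ with probability $\pi_i$. A host in class
$j$ has infectivity $\beta_j$, moves to class $i$ at rate $\gamma_{ij}$, becomes susceptible at rate
$\omega_j$ and dies at rate $\delta_j$. These constants are nonnegative, and $d_0,\dots,d_m>0$. The
class $j(a)$ of a host at time $a$ after infection is a Markov chain with initial law $\pi$, stopped
when the host dies or becomes susceptible. We assume:
\begin{itemize}
\item[(H1)] The contact rate $C$ is positive, nondecreasing, concave and $C^1$ on $(0,\infty)$.
\item[(H2)] Classes with $q_i=0$ (permanent immunity) have $\beta_i=0$. All other classes are
transient for the chain.
\end{itemize}
Thus mass action $C(N)=N$ and standard incidence $C(N)=1$ are allowed, and (\ref{SIR}) is a special
case. At the disease-free state $(N_0,0)$ the reproduction number is
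$$\RR_0=C_0B,\qquad C_0:=C(N_0),\qquad B:=\E\int_0^\infty\beta_{j(a)}\,da .$$
Without diffusion we have $N\le N_0$ and $f\le C_0\Lambda$, so every outbreak dies out if $\RR_0<1$.

\section{Traveling wave solutions and the threshold}

A \emph{traveling wave} is a bounded nonnegative solution $(S,u)(x+ct)$ of (\ref{S}-\ref{u}) on the
line, with $c>0$, $(S,u)(-\infty)=(N_0,0)$ and $f\not\equiv0$. Nothing is prescribed at $+\infty$, so
pulses, fronts and waves with oscillating wakes are all included.

An \emph{outbreak} is a solution with bounded, continuous, nonnegative initial data in one of two
settings:
\begin{itemize}
\item a smooth bounded domain $\Omega\subset\R^n$ with Neumann conditions, where $N_0>0$ denotes the
spatial mean of $N(0,\cdot)$;
\item $\Omega=\R^n$, with $S(0,\cdot)\le N_0$ and $u(0,\cdot)\in L^1$.
\end{itemize}
The data need not be small. Put $d^*=\max_{0\le i\le m}d_i$ and $\beta^*=\max_i\beta_i$. For
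$0<\kappa<1/2$ let
\begin{equation}\label{M}
M(y):=\frac{e^y-1}{\kappa e^y+1-\kappa},\qquad
\RR_*(\kappa):=\inf_{y>0}\frac{y^2}{2\int_0^yM(z)\,dz}.
\end{equation}
Since $M(y)=y+(\frac12-\kappa)y^2+O(y^3)$, we have $\RR_*(\kappa)<1$. Since $M(y)\to e^y-1$ as
$\kappa\to0$, we have $\RR_*(\kappa)\to0$ as $\kappa\to0$.

\begin{thm}\label{thm}
Assume (H1) and (H2).
\begin{itemize}
\item[(i)] For any diffusion rates, a traveling wave exists if and only if $\RR_0>1$. In that case
there is a wave of every speed $c>2\sqrt{d^*\beta^*C(d^*N_0/d_0)}$.
\item[(ii)] Suppose that $\RR_0<1$ and that
\begin{equation}\label{two}
d_0\le2d_i
\end{equation}
for every class $i$ from which a host can return to $S$. Then every outbreak satisfies
$\int_0^\infty\!\int_\Omega f\,dx\,dt<\infty$, and $\Lambda(t,\cdot)\to0$ uniformly as $t\to\infty$.
\item[(iii)] Let $d_0>2d>0$ and $\RR>\RR_*(d/d_0)$. There are a model (\ref{S}-\ref{u}) with mass-action
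incidence, no deaths and $\min_{i\ge1}d_i=d$, and a bounded interval, on which the model has a
positive time-periodic solution with Neumann conditions and $\RR_0<\RR$.
\end{itemize}
\end{thm}

Take $\RR=1$ in (iii) and compare with (ii). The threshold theorem holds for all models with
susceptible diffusion rate $d_0$ and other diffusion rates at least $d$ \emph{if and only if}
$d_0\le2d$. By (i), its failure cannot be detected by looking for traveling waves on the line.

We shall use a renewal form of the equations. Let $T\in(0,\infty]$ be the time at which an infected
host returns to $S$. Let $V(a)=\int_0^ad_{j(s)}ds$, and let $P_v=e^{v\Delta}$ be the heat semigroup on
$\Omega$. Denote by $(S^0,u^0)$ the solution with the same initial data and with $f$ replaced by zero.
The variation of constants formula gives
\begin{align}
u_i(t)&=u_i^0(t)+\E\int_0^t\one_{\{j(a)=i\}}P_{V(a)}f(t-a)\,da,\label{ren-u}\\
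S&=S^0-F+\mathcal KF,\label{ren-S}
\end{align}
where
$$F(t):=\int_0^tP_{d_0a}f(t-a)\,da,\qquad
(\mathcal KF)(t):=\E\big[\one_{\{T\le t\}}P_{V(T)}F(t-T)\big].$$
By (H1), $C(N)/N$ is nonincreasing, so that $f\le C(S)\Lambda$. Moreover $1/C$ is convex and lies above
its tangent at $N_0$. Hence
\begin{equation}\label{tangent}
\Lambda\ge\frac f{C_0}-\ell f\,(S-N_0),\qquad \ell:=\frac{C'(N_0)}{C_0^2}\ge0 .
\end{equation}
This inequality lets us replace the pointwise bound $S\le N_0$ by a bound on the average of $S$
weighted with $f$.

All outbreaks are global in time. Indeed $S^0$ is bounded, and $S\ge0$ gives $F\le\sup S^0+\mathcal KF$.
As $\Pr(T\le t)<1$, the functions $F$ and $S$ are bounded on bounded time intervals. There $f$ is at
most linear in $u$. Below, $K$ denotes constants which may change from line to line.

\section{Existence of traveling solutions}

Let $\xi=x+ct$. For functions of $\xi$ the renewal formulas become convolutions:
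\begin{equation}\label{conv}
u_i=\E\int_0^\infty\one_{\{j(a)=i\}}(P_{V(a)}f)(\cdot-ca)\,da,\qquad
\Lambda=\mathcal B*f,\qquad \sum_j\omega_ju_j=\mathcal J*f .
\end{equation}
Here $\mathcal B\ge0$ has total mass $B$, and
$\mathcal J*f=\E[\one_{\{T<\infty\}}(P_{V(T)}f)(\cdot-cT)]$. Both kernels have exponential tails by
(H2). The equation for $S$ reads
\begin{equation}\label{S-wave}
cS'-d_0S''=\mathcal J*f-f,
\end{equation}
and its left-hand side has the fundamental solution $G(\xi):=c^{-1}\min\{1,e^{c\xi/d_0}\}$.

In this section $\RR_0>1$, $g_1:=C(d^*N_0/d_0)$ and $c^2>4d^*\beta^*g_1$. Put $\lambda_2=c/(2d^*)$. The
transform
$$\hat{\mathcal B}(\lambda)=\int_\R e^{-\lambda\xi}\mathcal B(\xi)\,d\xi
=\E\int_0^\infty\beta_{j(a)}e^{\lambda^2V(a)-c\lambda a}\,da$$
is strictly decreasing on $[0,\lambda_2]$. It satisfies $C_0\hat{\mathcal B}(0)>1$ and
$g_1\hat{\mathcal B}(\lambda_2)\le4d^*\beta^*g_1/c^2<1$. Hence $C_0\hat{\mathcal B}(\lambda_0)=1$ for some
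$\lambda_0\in(0,\lambda_2)$. Fix $\lambda_1$ with $\lambda_0<\lambda_1<\min\{2\lambda_0,\lambda_2\}$, write
$e_i=e^{\lambda_i\xi}$, and define
$$f_+:=e_0+e_1+M_1e_2,\qquad f_-:=\max\{e_0-M_2e_1,0\},\qquad
\Lambda_1:=d^*N_0\max_i\beta_i/d_i,$$
$$\Gamma:=\big\{f\in C(\R):\ f_-\le f\le\min\{f_+,g_1\Lambda_1\}\big\}.$$
Given $f\in\Gamma$, define $u$ by (\ref{conv}) and put $S=N_0-G*(f-\mathcal J*f)$. With
$S^+=\max\{S,0\}$ and $N^+=S^++\sum_ju_j$, let
$$\mathcal Ff:=g\min\{\Lambda,\Lambda_1\},\qquad g:=\min\{g_1,\ C(N^+)S^+/N^+\}.$$
The following lemma is proved in the Appendix.

\begin{lem}\label{lem-inv}
If $M_1$ and then $M_2$ are large, $\Gamma$ is nonempty and $\mathcal F$ maps $\Gamma$ into $\Gamma$.
\end{lem}

\begin{prop}\label{prop-ex}
If $\RR_0>1$ and $c^2>4d^*\beta^*g_1$, there is a traveling wave of speed $c$.
\end{prop}
\begin{proof}
As in \cite{WWW,WW}, we use the Schauder theorem. The functions $S$, $u$ and their derivatives are
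locally bounded, uniformly for $f\in\Gamma$. Together with dominated convergence, this shows that
$\mathcal F$ is compact and continuous for locally uniform convergence. Let $f$ be a fixed point. Then
$(S,u)$ solves the wave equations with the truncated incidence $f\not\equiv0$. It grows at most
linearly, $S'$ is bounded, and $(S,u)\to(N_0,0)$ at $-\infty$ with vanishing derivatives.

If $S$ were negative somewhere, there would be a point where $S<0$ and $S'<0$. To the right of this
point $f=0$ and $(e^{-c\xi/d_0}S')'\le0$, so $S'$ would be unbounded. Hence $S\ge0$.

Let $W=d_0S+\sum_id_iu_i$. The sum of all equations gives $cN'-W''\le0$. Integrating from $-\infty$, we
obtain
$$W'\ge c(N-N_0)\ge(c/d^*)(W-d^*N_0).$$
Since $W$ does not grow exponentially, $W\le d^*N_0$. Thus the solution is bounded, $C(S)\le g_1$ and
$\Lambda\le\Lambda_1$. Neither truncation is active.
\end{proof}

\section{Non-existence of traveling wave solutions}

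\begin{lem}\label{lem-wave}
Every traveling wave satisfies $S\le N_0-k*f$ with a kernel $k$ that has the following properties.
It decays exponentially. Its even part is $k^\circ+k^+$, where $k^\circ$ is integrable with nonnegative
Fourier transform, $k^+\ge0$, and $k^+\ge k_0>0$ on $[-1,1]$.
\end{lem}
\begin{proof}
Apply (\ref{ren-u}) from an initial time tending to $-\infty$. This shows that (\ref{conv}) holds for
the transient classes, so (\ref{S-wave}) holds. Put $\varpi=\Pr(T<\infty)$ and
$$k_1:=\varpi G-\mathcal J*G=\E\big[\one_{\{T<\infty\}}\big(G-P_{V(T)}G(\cdot-cT)\big)\big].$$
This kernel decays exponentially in both directions. If $\varpi<1$, we test (\ref{S-wave}) with
$\chi=\operatorname{sech}(\xi/X)$ and get $(1-\varpi-K/X)\int\chi f\le K$, so that $f$ is integrable. In
all cases $S-N_0+k_1*f+(1-\varpi)G*f$ is a bounded solution of $cy'=d_0y''$ which tends to zero at
$-\infty$. It therefore vanishes, and we may take $k=k_1+(1-\varpi)G\one_{[-1,1]}$.

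Write $G=\frac1{2c}+G_e+G_o$, where
$$G_e=\tfrac1{2c}e^{-c|\xi|/d_0},\qquad G_o=\tfrac1{2c}\operatorname{sgn}(\xi)(1-e^{-c|\xi|/d_0}).$$
The even part of $G-P_VG(\cdot-cT)$ is
$$\Big(G_e-\tfrac12P_V[G_e(\cdot+cT)+G_e(\cdot-cT)]\Big)+\tfrac12P_V[G_o(\cdot+cT)-G_o(\cdot-cT)].$$
The first term has Fourier transform $\hat G_e(\nu)(1-e^{-V\nu^2}\cos cT\nu)\ge0$. The second is
positive because $G_o$ is strictly increasing. Take expectations, and include the even part of
$(1-\varpi)G\one_{[-1,1]}$ in $k^+$.
\end{proof}

\begin{prop}\label{prop-non}
If $\RR_0\le1$, there is no traveling wave.
\end{prop}
\begin{proof}
Suppose that there is one. For large $X$ put
$$\chi=\operatorname{sech}(\xi/X),\qquad h=\chi f,\qquad
Q=\sum_{j\in\mathbb Z}\Big(\int_j^{j+1}h\Big)^2.$$
We have $|\chi(\xi)/\chi(\xi')-1|\le X^{-1}|\xi-\xi'|e^{|\xi-\xi'|/X}$. Since $\mathcal B$ has
exponential tails and $B\le1/C_0$,
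\begin{equation}\label{Q1}
\int\chi^2\Big(\Lambda-\frac f{C_0}\Big)\le\frac KX\int\chi h\le K\sqrt{Q/X}.
\end{equation}
The last step is the Cauchy-Schwarz inequality on unit intervals. By Lemma \ref{lem-wave},
$$\int\chi^2f\,(N_0-S)\ge\iint h(\xi)h(\xi')k(\xi-\xi')\frac{\chi(\xi)}{\chi(\xi')}\,d\xi\,d\xi'
\ge\Big(k_0-\frac KX\Big)Q .$$
If $\ell>0$, it follows from (\ref{tangent}) that the left-hand side of (\ref{Q1}) is at least $Q/K$. If
$\ell=0$, then $C\le C_0$ everywhere and
$$\Lambda-f/C_0\ge\Lambda(N-S)/N\ge f^2/K,$$
which gives the same lower bound. In both cases $Q\le K/X$. Letting $X\to\infty$ we find $f\equiv0$, a
contradiction.
\end{proof}

Propositions \ref{prop-ex} and \ref{prop-non} prove Theorem \ref{thm}(i).

\section{Extinction below the threshold}

Positive definite kernels are a classical tool for Volterra equations \cite{GLS}. The kernel of
$F-\mathcal KF$ is in general neither positive definite nor nonnegative. Under (\ref{two}) it is a sum
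of two kernels, one of each kind. This is enough, because $f\ge0$.

\begin{lem}\label{lem-key}
If (\ref{two}) holds, every outbreak satisfies $\int_0^t\!\int_\Omega f\,(F-\mathcal KF)\ge0$ for all $t>0$.
\end{lem}
\begin{proof}
We have $(F-\mathcal KF)(t)=\E\int_0^tk(a)f(t-a)\,da$, where $V=V(T)$ and
$$k(a)=P_{d_0a}-\one_{\{T\le a\}}P_{V+d_0(a-T)}.$$
We treat each realization of the chain separately. If $T=\infty$, then $k(a)$ preserves positivity and
there is nothing to prove. If $T<\infty$, then $V\ge d_0T/2$ by (\ref{two}). Write $k=k^\circ+k^+$ with
$$k^+(a):=\frac aT\,\one_{\{a<T\}}P_V .$$
The contribution of $k^+$ is nonnegative, since $f\ge0$. At a spectral value $z>0$ of $-d_0\Delta$, the
operator $k^\circ(a)$ acts as the number
$$e^{-za}-e^{-zV/d_0}\psi(a),\qquad
\psi(a):=\begin{cases}a/T,&a<T,\\ e^{-z(a-T)},&a\ge T.\end{cases}$$
For $\nu\ne0$ put $\alpha=\nu T/2$ and $\varsigma=\alpha^{-1}\sin\alpha$. Direct integration gives
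\begin{align*}
(z^2+\nu^2)\int_0^\infty\psi(a)\cos\nu a\,da
&=z\cos2\alpha-\frac{2\sin^2\alpha}T+\frac{z^2T}2\,(2\varsigma\cos\alpha-\varsigma^2)\\
&\le z\Big(1+\frac{zT}2\Big)\le z\,e^{zT/2}\le z\,e^{zV/d_0}.
\end{align*}
On the other hand, $(z^2+\nu^2)\int_0^\infty e^{-za}\cos\nu a\,da=z$. Hence the cosine transform of
$k^\circ$ is nonnegative. Extend $f$ by zero outside $[0,t]$. The Plancherel theorem in time shows that
the contribution of $k^\circ$ is nonnegative for each $z>0$, and by continuity for $z=0$. The spectral
theorem completes the proof.
\end{proof}

\begin{prop}
Theorem \ref{thm}(ii) holds.
\end{prop}
\begin{proof}
By (\ref{ren-u}), $\int_0^t\!\int\Lambda\le K+B\int_0^t\!\int f$. We combine this with (\ref{tangent}),
(\ref{ren-S}) and Lemma \ref{lem-key} to get
$$\frac{1-\RR_0}{C_0}\int_0^t\!\!\int f\le K+\ell\int_0^t\!\!\int f\,(S^0-N_0).$$
The function $S^0(t)$ is the sum of $P_{d_0t}S(0)$ and of sub-probability mixtures of the functions
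$P_vu_j(0)$ with $v\ge t\min_id_i$. Hence $\limsup_{t\to\infty}\sup_xS^0\le N_0$ in both settings. For
large times the last integrand can be absorbed by the left-hand side, and therefore
$\int_0^\infty\!\int f<\infty$.

It follows that $F$ is bounded in $L^1(\Omega)$. Iterating $F\le\sup S^0+\mathcal KF$ gives
$F\le j\sup S^0+\mathcal K^jF$. The variable $T$ has a bounded density on $(0,\infty)$, we have
$V(T)\ge T\min_id_i$, and $\|P_v\|_{L^1\to L^\infty}\le K(1+v^{-n/2})$. So $\mathcal K^jF$ is bounded when
$j>n/2$. Thus $F$ and $S$ are bounded, and $f\le K\Lambda$. The transient classes tend to zero in $L^1$
by (\ref{ren-u}). They satisfy a linear cooperative system with bounded coefficients, so they also
tend to zero uniformly.
\end{proof}

\section{Persistence below the threshold}

To prove Theorem \ref{thm}(iii) we use a model with $r$ immune stages:
\begin{equation}\label{model}
\begin{aligned}
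\p_tS&=d_0\p_{xx}S-\beta SI+\omega R_r,\\
\p_tI&=d_I\p_{xx}I+p\beta SI-\gamma I+\rho R_1,\\
\p_tR_1&=d\,\p_{xx}R_1+(1-p)\beta SI+\gamma I-(\omega+\rho)R_1,\\
\p_tR_j&=d\,\p_{xx}R_j+\omega(R_{j-1}-R_j),\qquad j=2,\dots,r.
\end{aligned}
\end{equation}
A fraction $p$ of the new cases becomes infectious, and $\rho$ is a small relapse rate. Its reproduction
number is $\RR_0=\beta N_0(p+\rho/\omega)/\gamma$. Hethcote, Stech and van den Driessche \cite{HSD} found
that several immune stages can produce oscillations when $\RR_0>1$. Here the oscillations will keep
the infection alive when $\RR_0<1$.

Let $\kappa=d/d_0<1/2$. After rescaling $x$, only the ratios of the diffusion rates matter. We take
\begin{equation}\label{par}
d_0=\ep,\quad d=\kappa\ep,\quad d_I=\gamma=\frac1\mu,\quad p=\ep^2,\quad
\beta=\frac b{p\mu},\quad\rho=\frac{p\eta}b,\quad\omega=\frac r\tau,
\end{equation}
where $\mu$ and $\ep$ are small and $\eta$ is an unknown. Then $\Lambda=\beta I$ satisfies
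\begin{equation}\label{Lam}
\mu\,\p_t\Lambda=\p_{xx}\Lambda+(bS-1)\Lambda+\eta R_1,\qquad\text{and}\qquad
\RR_0=N_0(b+\eta/\omega).
\end{equation}
We look for a solution of period one on $[0,L]$. All boundary conditions below are of Neumann type,
and a bar denotes the average over one period.

The construction is guided by the following picture. Short epidemics occur at integer times, and
immunity lasts slightly less than one period. Let $Y(x)=\bar\Lambda$. If the density of susceptibles
just before an epidemic is $\sigma$, then a density $M=\sigma(1-e^{-Y})$ is infected. For most of the
period the densities of susceptible and immune hosts are $\sigma-M$ and $M$. In a periodic state the
time average of $d_0S+d\sum R_j$ is essentially independent of $x$, so we may normalize
$\sigma-M+\kappa M=1$. This gives $M=M(Y)$ as in (\ref{M}), and
$$\sigma=\sigma(Y),\qquad \sigma(y):=1+(1-\kappa)M(y),\qquad \sigma(y)e^{-y}\le1 .$$
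Averaging (\ref{Lam}) then suggests the equation in the next lemma. The three lemmas of this section
are proved in the Appendix.

\begin{lem}\label{lem-prof}
Let $\RR_*(\kappa)<b<1$ and $\zeta_0>0$. For some $L>0$ the Neumann problem
$$Y''-Y+bM(Y)=0\quad\text{on }[0,L]$$
has a positive solution $Y_*$ such that the linearized problem has only the zero solution and the mean
of $M(Y_*)$ is less than $\zeta_0$.
\end{lem}

We fix $b$ and $\zeta_0$ with $b(1+2\zeta_0)<\RR$, and then $L$ and $Y_*$. Since $1-e^{-Y_*}<Y_*$, the
principal eigenvalue of $\p_{xx}+b\sigma(Y_*)-1$ is positive. So there are a function
$\underline\sigma<\sigma(Y_*)$, a number $\lambda_*>0$ and a function $\varphi>0$ with
$$\varphi''+(b\underline\sigma-1)\varphi=\lambda_*\varphi .$$
For a positive continuous function $s\ge\underline\sigma$, the logistic problem
$Z''-Z+bs(1-e^{-Z})=0$ has a unique positive solution $Z=\Psi(s)$. It is linearly stable and depends
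smoothly on $s$; see \cite[Chapter 3]{CC}. The map
$$\Phi(Y):=\Psi(\sigma(Y))$$
is compact near $Y_*$ in $C^1[0,L]$, and $\Phi(Y_*)=Y_*$. By Lemma \ref{lem-prof}, $1$ is not an
eigenvalue of $D\Phi(Y_*)$. Hence, for a small closed ball $\mathcal U\subset C^1[0,L]$ around $Y_*$,
\begin{equation}\label{deg}
\deg(\mathrm{Id}-\Phi,\mathcal U,0)=\pm1,\qquad
\zeta_1:=\inf_{Y\in\p\mathcal U}\|Y-\Phi(Y)\|_{C^1}>0 .
\end{equation}
Put $b_1=(1+b)/2$ and $K_1=1+1/\kappa$. We take $\mathcal U$ so small that the inequalities
\begin{equation}\label{U}
Y>0,\qquad\sigma(Y)>\underline\sigma,\qquad b\,\sigma(Y)e^{-\Phi(Y)}<b_1,\qquad
\frac1L\int_0^LM(Y)\,dx<\zeta_0
\end{equation}
hold on $\mathcal U$ with a uniform margin. From now on, $K$ depends only on the objects fixed so far.

\medskip\noindent\emph{The hosts for a given force of infection.}
We call a continuous function $\theta\ge0$ on $[0,1]\times[0,L]$ a \emph{$t_0$-profile} if
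$\int_0^1\theta\,dt=1$ and $\int_{t_0}^1\theta\,dt\le t_0$ for each $x$. Given $Y\in\mathcal U$, such a
profile and $\eta\in[0,1]$, extend $\Lambda=Y\theta$ periodically in time. Replace $\beta SI$ by
$\Lambda S$ in (\ref{model}). The resulting linear system conserves mass, and its period map is compact
and strongly positive. By the Krein-Rutman theorem it has a positive periodic solution, unique up to a
constant factor. Adding the equations and averaging shows that
$d_0\bar S+d_I\bar I+d\sum\bar R_j$ is constant in $x$. We fix the factor by
\begin{equation}\label{norm}
\bar S+\kappa\sum_j\bar R_j+(\ep\mu)^{-1}\bar I=1 .
\end{equation}
This solution depends continuously on $(\Lambda,\eta)$. Put $\Sigma:=S\exp(\int_0^t\Lambda\,dt')$.

\begin{lem}\label{lem-host}
Given $\zeta>0$, one can choose $\tau$, $r$, $c_0>0$ and $0<t_0<t_1<t_2<1$ with
\begin{equation}\label{times}
K_1(1-t_1)\le(1-b_1)(t_1-t_0),\qquad K_1(t_2-t_1)<\lambda_*(1-t_2),
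\end{equation}
such that the following holds. Let $\mu>0$ and let $\Theta$ be a compact set of $t_0$-profiles. If $\ep$
is small, then for all $Y\in\mathcal U$, $\theta\in\Theta$ and $\eta\in[0,1]$,
\begin{equation}\label{host}
\begin{gathered}
|\Sigma-\sigma(Y)|\le\zeta\ \text{ on }[0,t_0],\qquad bS\le b_1\ \text{ on }[t_0,t_1],\qquad
|S-\sigma(Y)|\le\zeta\ \text{ on }[t_2,1],\\
S\le K_1,\qquad c_0\le R_1\le K_1,\qquad N\le1+M(Y)+\zeta\quad\text{ on }[0,1].
\end{gathered}
\end{equation}
\end{lem}

\noindent\emph{The new force of infection.}
Given also $\phi\ge0$ with $\int_0^L\phi=1$, we define $\tilde\Lambda$ by $\tilde\Lambda(0)=\phi$ and
\begin{align}
\mu\,\p_t\tilde\Lambda&=\p_{xx}\tilde\Lambda+(b\Sigma e^{-U}-1)\tilde\Lambda+\eta R_1,
\qquad U:=\int_0^t\tilde\Lambda\,dt',&&0<t<t_0,\label{new1}\\
\mu\,\p_t\tilde\Lambda&=\p_{xx}\tilde\Lambda+(bS-1)\tilde\Lambda+\tilde\eta R_1,&&t_0<t<1 .\label{new2}
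\end{align}
The number $\tilde\eta$ is to be chosen so that $\int_0^L\tilde\Lambda(1)\,dx=1$. The coefficient in
(\ref{new1}) is bounded for $U\ge0$, so this equation has a unique nonnegative solution on $[0,t_0]$. Put
$\tilde Y=\int_0^1\tilde\Lambda\,dt$.

\begin{lem}\label{lem-out}
There is a constant $K_0$ such that the following holds if $\zeta$ is small and then $\mu$ is small. Let
$Y\in\mathcal U$, $\eta\in[0,\mu]$ and $\|\phi\|_{C^1}\le K_0$, and let (\ref{times}) and (\ref{host}) hold.
Then $\tilde\eta$ exists, is unique and lies in $(0,\mu]$. Moreover,
$\|\tilde\Lambda(1)\|_{C^1}\le K_0$, the function $\tilde\Lambda/\tilde Y$ is a $t_0$-profile, and
$$\|\tilde Y\|_{C^2}\le K,\qquad \|\tilde Y-\Phi(Y)\|_{C^1}<\zeta_1 .$$
The threshold for $\mu$ depends on the hosts only through the constants in (\ref{times}) and
(\ref{host}).
\end{lem}

\begin{prop}
Theorem \ref{thm}(iii) holds.
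\end{prop}
\begin{proof}
Choose a small $\zeta<\zeta_0$, then the constants of Lemma \ref{lem-host}, and then a small $\mu$ as in
Lemma \ref{lem-out}. Parabolic estimates bound $\tilde\Lambda/\tilde Y$ in
$C^{1/4}([0,1]\times[0,L])$ by a constant $K_\mu$. They bound $\tilde\Lambda(1)$ in $C^{3/2}[0,L]$ by the
same constant, which we may take as large as we wish. These estimates use only the sup norms of the
coefficients, so $K_\mu$ does not depend on the modulus of continuity of $\theta$.

Let $\mathcal Z$ be the set of triples $(\theta,\phi,\eta)$ such that
\begin{itemize}
\item $\theta$ is a $t_0$-profile with $\|\theta\|_{C^{1/4}}\le K_\mu$;
\item $\phi\ge0$, $\int\phi=1$, $\|\phi\|_{C^1}\le K_0$ and $\|\phi\|_{C^{3/2}}\le K_\mu$;
\item $0\le\eta\le\mu$.
\end{itemize}
It is nonempty, convex, and compact in the uniform norm. Now choose $\ep<1/\mu$ so small that
(\ref{host}) holds on $\mathcal U\times\mathcal Z$. By Lemma \ref{lem-out},
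$$\mathcal T(Y,\theta,\phi,\eta):=\big(\tilde Y,\ \tilde\Lambda/\tilde Y,\ \tilde\Lambda(1),\ \tilde\eta\big)$$
is a continuous compact map from $\mathcal U\times\mathcal Z$ to $C^1[0,L]\times\mathcal Z$. Fix
$z_0\in\mathcal Z$. The linear homotopy from $\mathcal T$ to the map $(Y,z)\mapsto(\Phi(Y),z_0)$ has no
fixed point with $Y\in\p\mathcal U$, because $\|\tilde Y-\Phi(Y)\|_{C^1}<\zeta_1$. By (\ref{deg}), the fixed
point index \cite{GD} of $\mathcal T$ is $\pm1$. Hence $\mathcal T$ has a fixed point.

At the fixed point we have $\tilde\Lambda=\Lambda$, $\Lambda(0)=\Lambda(1)$, $\tilde\eta=\eta$, and
$\Sigma e^{-U}=S$ on $[0,t_0]$. So $\Lambda$ is a periodic solution of (\ref{Lam}). Both $\Lambda$ and $\beta I$
are then periodic solutions of
$$\mu\,\p_tw=\p_{xx}w-w+bS\Lambda+\eta R_1,$$
and therefore they coincide. We have obtained a positive periodic solution of (\ref{model}). By
(\ref{U}) and (\ref{host}), its mean density satisfies $N_0\le1+2\zeta_0$. Thus
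$$\RR_0\le(1+2\zeta_0)(b+\mu/\omega)<\RR$$
if $\mu$ was taken small enough. Finally $d_I>d_0>d$, so $d$ is the smallest diffusion rate.
\end{proof}

\section{Discussion}

Theorem \ref{thm} separates two questions which have the same answer for (\ref{SIR}). The existence of
traveling waves on the line is decided by $\RR_0$ in every model (\ref{S}-\ref{u}). Extinction is
guaranteed by $\RR_0<1$ throughout this class only under (\ref{two}).

The mechanism of persistence has two parts. Immune hosts move slowly, so the population accumulates
where the infection is active. A similar accumulation drives patterns in other mass-conserving
systems \cite{BHF}. The accumulated hosts then lose their immunity at nearly the same time, and the
next epidemic meets more susceptibles than $\RR_0$ accounts for. During a small epidemic of size $M$,
the density $S$ falls from $1+(1-\kappa)M$ to $1-\kappa M$. Its mean value $1+(\frac12-\kappa)M$ exceeds
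the background value exactly when $\kappa<1/2$. This is the factor two of Lemma \ref{lem-key}.

The oscillation is essential. At a steady state on a bounded domain, $-d_0\Delta S=\mathcal Kf-f$, where
$\mathcal K=\E[\one_{\{T<\infty\}}P_{V(T)}]$ is a self-adjoint contraction commuting with $\Delta$. The mean
of $S$ is at most $N_0$, so $\int f\,(S-N_0)\le0$. Then (\ref{tangent}) gives $\RR_0\ge1$ unless $f\equiv0$.
Thus there is no endemic equilibrium below the threshold for any diffusion rates, and the failure in
Theorem \ref{thm}(iii) cannot be found by studying equilibria.

Several questions are left open. Our example uses extreme parameters and many immune stages, and we
have not shown that the periodic solution is stable. Part (ii) does not cover $\RR_0=1$. Part (i) does
not identify the minimal wave speed or the state behind the wave. Finally, Lemma \ref{lem-wave} is
one-dimensional, and we do not know whether non-planar waves can exist below the threshold.

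\section{Appendix}

\subsection{Proof of Lemma \ref{lem-inv}}
\begin{proof}
The kernels which define $S-N_0$ and $u$ have finite transforms at $\lambda_0,\lambda_1,\lambda_2$. Hence
$|S-N_0|+|u|\le Kf_+$, with $K$ independent of $M_1$ and $M_2$. The function $g$ is bounded, and it is
Lipschitz near $(N_0,0)$. So $|g-C_0|\le Kf_+$. Clearly $0\le\mathcal Ff\le g_1\Lambda_1$.

Put $\ep_1=1-C_0\hat{\mathcal B}(\lambda_1)>0$. Then
$$\mathcal Ff\le C_0\,\mathcal B*f_++Kf_+^2\le f_+-\ep_1(f_+-e_0)+Kf_+^2,$$
and
$$f_+^2\le2e_0^2+2(f_+-e_0)^2\le2\big(f_+^{\,2-\lambda_1/\lambda_0}+f_+\big)(f_+-e_0).$$
So there is $\ep_2>0$, independent of $M_1$, such that $\mathcal Ff\le f_+$ wherever $f_+\le\ep_2$. On the
set where $f_+\ge\ep_2$, the ratio $(e_0+e_1)/f_+$ tends to zero uniformly as $M_1\to\infty$. There
$$\mathcal Ff\le g_1\mathcal B*f_+\le\big(g_1\hat{\mathcal B}(\lambda_2)+o(1)\big)f_+\le f_+$$
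for large $M_1$.

Fix $M_1$. For large $M_2$ the support of $f_-$ lies far to the left. There we have $f_+\le3e_0$,
$\Lambda\le\Lambda_1$, $f_-\le g_1\Lambda_1$ and $e_0^2\le e_1$. Therefore, on this support,
$$\mathcal Ff\ge C_0\,\mathcal B*(e_0-M_2e_1)-Ke_0^2=e_0-(1-\ep_1)M_2e_1-Ke_0^2\ge f_- .\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{lem-prof}}
\begin{proof}
Let $w(y)=bM(y)-y$. Then $w(0)=0$, $w'(0)<0$, and $w$ is first convex and then concave. So $w$ changes
sign at most twice on $(0,\infty)$. Its primitive $\int_0^yw$ is negative for small $y$, and it is positive
somewhere because $b>\RR_*(\kappa)$. At the first positive zero $y_0$ of the primitive we therefore have
$w(y_0)>0$. Thus $Y''+w(Y)=0$ has an orbit which is homoclinic to $0$ and has maximum $y_0$.

For $y$ slightly less than $y_0$, the solution $Y(x;y)$ with $Y(0)=y$ and $Y'(0)=0$ is positive and
periodic. Its half-period $L(y)$ is smooth and tends to infinity as $y\uparrow y_0$, while the mean of
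$M(Y)$ tends to zero. So we can choose $y$ with $L'(y)\ne0$ and with this mean less than $\zeta_0$. Every
solution of the linearized equation with zero derivative at $0$ is a multiple of $\p_yY$.
Differentiating $Y'(L(y);y)=0$ gives $\p_yY'(L)=-Y''(L)L'(y)\ne0$, which proves nondegeneracy.
\end{proof}

\subsection{Proof of Lemma \ref{lem-host}}
\begin{proof}
We first take $\ep=0$. By this we mean that $p=\rho=0$, that $I$ is omitted from (\ref{model}) and
(\ref{norm}), and that the hosts do not diffuse. At each $x$ we then have a linear periodic ordinary
differential system with a unique normalized periodic solution. Its total density $N$ is constant in
time, and $N\le1/\kappa$ by (\ref{norm}).

In this paragraph the constants in $O(t_0)$ may depend on $\tau$ and $r$. Since
$\p_t\Sigma=\omega R_r\exp(\int_0^t\Lambda)$ is bounded, $\Sigma=S(0)+O(t_0)$ on $[0,t_0]$. Put
$\hat M=S(0)(1-e^{-Y})$. The integral of $\Lambda S$ is $\hat M+O(t_0)$ over $[0,t_0]$ and $O(t_0)$ over
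$[t_0,1]$. The immune period $T$ has a gamma law with mean $\tau$ and variance $\tau^2/r$, and its
fractional part $\{T\}$ has a bounded density. Hence
$$S(t)=S(0)-\hat M\,\Pr(\{T\}>t)+O(t_0)\quad\text{on }[t_0,1],\qquad
\sum_j\bar R_j=\tau\hat M+O(t_0).$$
The normalization now gives
$$S(0)=1+\big(\E\{T\}-\kappa\tau\big)\hat M+O(t_0),\qquad N=1+(1-\kappa)\tau\hat M+O(t_0).$$
Also $R_1\ge e^{-\omega}\int_0^1\Lambda S\,dt$.

Choose $\tau<1$ close to $1$, and then $t_1<\tau<t_2$ close to $\tau$, so that (\ref{times}) holds for all
$t_0\le1/2$. Next choose $r$ large and then $t_0$ small. Then $\E\{T\}-\kappa\tau$ is close to $1-\kappa$, so
$S(0)$ and $\hat M$ are close to $\sigma(Y)$ and $M(Y)$. Moreover $\Pr(\{T\}>t)$ is close to $1$ on
$[t_0,t_1]$ and close to $0$ on $[t_2,1]$. Since $\sigma-M\le1$ and $b<b_1$, all inequalities in
(\ref{host}) hold with a uniform margin.

It remains to show that the solution for $\ep>0$ converges to the solution for $\ep=0$, uniformly in
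$(t,x,Y,\theta,\eta)$. Put $w=(S,R_1,\dots,R_r)$. The maximum principle gives
$\|I\|_\infty\le K'\ep^2\|w\|_\infty$, with $K'$ independent of $\ep$. Take sequences $\ep_k\to0$ and $x_k\to x$.
By compactness we may assume that $\Lambda_k\to\Lambda$ uniformly. Extend the solutions by reflection, and
use the variable $y=(x'-x_k)/\sqrt{\ep_k}$, where $x'$ is the original space variable.

Suppose that $w_k$ is bounded. By parabolic estimates, a subsequence converges locally uniformly to a
bounded time-periodic solution of
$$\p_tw=\operatorname{diag}(1,\kappa,\dots,\kappa)\,\p_{yy}w+A(t)w\qquad\text{on }\R,$$
where $A(t)$ is the matrix of the ordinary differential system at $x$. After Fourier transformation in
$y$, the period map at frequency $\nu$ has $\ell^1$ norm at most $e^{-\kappa\nu^2}$. So the transform of $w$ is
supported at $\nu=0$, and $w$ is independent of $y$. By (\ref{norm}), $w$ is the solution for $\ep=0$ at $x$.

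If $w_k$ were unbounded, we would divide by $\|w_k\|_\infty$ and take for $x_k$ a point where this norm is
attained. The same argument would give a nonzero nonnegative limit with
$\bar S+\kappa\sum\bar R_j=0$, which is impossible.
\end{proof}

\subsection{Proof of Lemma \ref{lem-out}}
\begin{proof}
We write $K'$ and $c'$ for positive constants which may also depend on $\zeta$, $K_0$ and the constants of
Lemma \ref{lem-host}, but not on $\mu$. By (\ref{U}) we may assume that
$\sigma(Y)-2\zeta\ge\underline\sigma$.

\emph{The interval $[0,t_0]$.} Integrating (\ref{new1}) in time and using (\ref{host}), we find
$$\mu\,\p_tU=\p_{xx}U-U+b(\sigma(Y)+e)(1-e^{-U})+h,\qquad U(0)=0,$$
where $|e(t,x)|\le\zeta$ and $\mu\phi\le h\le K'\mu$. Let $\Psi_\pm=\Psi(\sigma(Y)\pm2\zeta)$. For small $\mu$ the
function $\Psi_+$ is a super-solution, so $U\le\Psi_+$. By concavity, for every constant
$\vartheta\in(0,1]$,
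$$(\vartheta\Psi_-)''-\vartheta\Psi_-+b(\sigma(Y)-\zeta)(1-e^{-\vartheta\Psi_-})
\ge b\zeta(1-e^{-\vartheta\Psi_-})\ge c'\vartheta\Psi_- .$$
Also $U(\mu)\ge c'\mu\Psi_-$, because $\int\phi=1$. Hence
$\min\{1,c'\mu e^{c'(t-\mu)/\mu}\}\Psi_-$ is a sub-solution lying below $U$ for $t\ge\mu$. For small $\mu$ we
conclude that
\begin{equation}\label{Uest}
\Psi_-\le U\le\Psi_+,\qquad\text{and so}\qquad|U-\Phi(Y)|\le K\zeta,\qquad\text{on }[t_0/2,t_0].
\end{equation}
By (\ref{U}), $b\Sigma e^{-U}\le b_1$ on this interval if $\zeta$ is small. Since $U$ is bounded, there is a time
in $[t_0/2,3t_0/4]$ at which $\|\tilde\Lambda\|_{L^1}\le K'$. Therefore
$$\tilde\Lambda(t_0)\le K'e^{-(1-b_1)t_0/(4\mu)}+K\eta\le K\mu .$$

\emph{The interval $[t_0,1]$.} Write $\tilde\Lambda=\Lambda^h+\tilde\eta\Lambda^s$. Here $\Lambda^h$ solves
(\ref{new2}) without source and starts from $\tilde\Lambda(t_0)$, while $\Lambda^s$ has source $R_1$ and starts
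from zero. The coefficient $bS-1$ is at most $b_1-1$ on $[t_0,t_1]$ and at most $K_1$ everywhere. By the
maximum principle and the first inequality in (\ref{times}),
$$\Lambda^h\le K\mu\quad\text{on }[t_0,1],\qquad
\Lambda^s\le Ke^{K_1(t_2-t_1)/\mu}\quad\text{on }[t_0,t_2].$$
On $[t_2,1]$ we have $S\ge\underline\sigma$, so that
\begin{equation}\label{grow}
\mu\frac d{dt}\int\varphi\Lambda^s\ge\lambda_*\int\varphi\Lambda^s+c',\qquad
\mu\frac d{dt}\int\varphi\tilde\Lambda\ge\lambda_*\int\varphi\tilde\Lambda\quad\text{if }\tilde\eta\ge0.
\end{equation}
It follows that $\int\tilde\Lambda(1)=1$ has a unique solution $\tilde\eta$, and that
$$0<\tilde\eta\le K'e^{-\lambda_*(1-t_2)/\mu}\le\mu .$$
The second inequality in (\ref{times}) now gives $\tilde\Lambda\le K\mu$ on $[t_0,t_2]$. From (\ref{grow}) we get
$\|\tilde\Lambda(t)\|_{L^1}\le Ke^{-\lambda_*(1-t)/\mu}$ on $[t_2,1]$. Parabolic smoothing over a time $\mu$ gives
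$$\|\tilde\Lambda(t)\|_{C^1}\le K\big(\|\tilde\Lambda(t-\mu)\|_{L^1}+\tilde\eta\big),\qquad t_2\le t\le1 .$$
At $t=1$ this defines a bound $K_0$ which does not depend on $\phi$, $\zeta$ or $\mu$. It also gives
$\int_{t_0}^1\|\tilde\Lambda(t)\|_\infty\,dt\le K\mu$.

By (\ref{Uest}), $|\tilde Y-\Phi(Y)|\le K\zeta$ for small $\mu$. In particular $\tilde Y$ is bounded below, and
$\tilde\Lambda/\tilde Y$ is a $t_0$-profile. Integrating (\ref{new1}) and (\ref{new2}) in time gives
$|\tilde Y''|\le K$. By interpolation, $\|\tilde Y-\Phi(Y)\|_{C^1}\le K\sqrt\zeta$, which is less than
$\zeta_1$ for small $\zeta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} S. Ai and R. Albashaireh, Traveling waves in spatial SIRS models,
\emph{J. Dynam. Differential Equations} 26 (2014).
\bibitem{BHF} F. Brauns, J. Halatek and E. Frey, Phase-space geometry of mass-conserving
reaction-diffusion dynamics, \emph{Phys. Rev. X} 10 (2020).
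\bibitem{CC} R. S. Cantrell and C. Cosner, \emph{Spatial Ecology via Reaction-Diffusion Equations},
Wiley, 2003.
\bibitem{CS} K. Castellano and R. B. Salako, Multiplicity of endemic equilibria for a diffusive SIS
epidemic model with mass-action, \emph{SIAM J. Appl. Math.} 84 (2024).
\bibitem{DGIS} R. Della Marca, G. Grif\`o, A. Iuorio and M. Sensi, Traveling fronts in a spatial
epidemic model with slow loss of immunity, arXiv:2608.04594.
\bibitem{DHM} O. Diekmann, J. A. P. Heesterbeek and J. A. J. Metz, On the definition and the
computation of the basic reproduction ratio $R_0$ in models for infectious diseases in heterogeneous
populations, \emph{J. Math. Biol.} 28 (1990).
\bibitem{DL} R. Ducasse and M. Laborde, Long-time behavior of the heterogeneous SIRS epidemiological
model, arXiv:2402.00405.
\bibitem{DHC} J. Dushoff, W. Huang and C. Castillo-Chavez, Backwards bifurcations and catastrophe in
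simple models of fatal diseases, \emph{J. Math. Biol.} 36 (1998).
\bibitem{GD} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.
\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional
Equations}, Cambridge University Press, 1990.
\bibitem{HSD} H. W. Hethcote, H. W. Stech and P. van den Driessche, Nonlinear oscillations in
epidemic models, \emph{SIAM J. Appl. Math.} 40 (1981).
\bibitem{HI} Y. Hosono and B. Ilyas, Traveling waves for a simple diffusive epidemic model,
\emph{Math. Models Methods Appl. Sci.} 5 (1995).
\bibitem{Ka} A. K\"all\'en, Thresholds and travelling waves in an epidemic model for rabies,
\emph{Nonlinear Anal.} 8 (1984).
\bibitem{KM} W. O. Kermack and A. G. McKendrick, A contribution to the mathematical theory of
epidemics, \emph{Proc. Roy. Soc. London A} 115 (1927).
\bibitem{LWZ} K.-Y. Lam, X. Wang and T. Zhang, Traveling waves for a class of diffusive
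disease-transmission models with network structures, \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{WW} H. Wang and X.-S. Wang, Traveling wave phenomena in a Kermack-McKendrick SIR model,
arXiv:1402.4118.
\bibitem{WZ} W. Wang and X.-Q. Zhao, Basic reproduction numbers for reaction-diffusion epidemic
models, \emph{SIAM J. Appl. Dyn. Syst.} 11 (2012).
\bibitem{WWW} X.-S. Wang, H. Wang and J. Wu, Traveling waves of diffusive predator-prey systems:
disease outbreak propagation, \emph{Discrete Contin. Dyn. Syst.} 32 (2012).
\bibitem{Zh} T. Zhang, Minimal wave speed for a class of non-cooperative reaction-diffusion systems
of three equations, \emph{J. Differential Equations} 262 (2017).
\end{thebibliography}

\end{document}
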